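\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\PT}{\mathsf{P}}
\newcommand{\genby}[1]{\langle #1\rangle}
\newcommand{\wt}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}

\begin{document}

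\title[Formality and twists for configurations of $\IP$-objects]{Formality and twists\\ for configurations of $\IP$-objects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every tree of $\IP^n[k]$-objects generates a triangulated category which is independent of the ambient one if and only if $k\neq1$ and $(n,k)\neq(1,2)$. For configurations on arbitrary graphs, with $k\ge2$ and $nk\ge3$, we give a necessary and sufficient numerical condition for intrinsic formality. We also show that, for $n\ge2$, the twists along a tree of $\IP^n[k]$-objects generate a right-angled Artin group. This proves a conjecture of Hochenegger and Krug.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The thick subcategory generated by an object $E$ of a dg-enhanced triangulated category is controlled by the dg-algebra $\End^\bullet(E)$. In practice, one often knows only its cohomology $A=\End^*(E)$. This is enough if $A$ is \emph{intrinsically formal}, meaning that all dg-algebras with cohomology $A$ are quasi-isomorphic, for then $\genby E\cong\D(A)^c$.

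Seidel and Thomas \cite{ST} proved intrinsic formality for chains of spherical objects of dimension at least two. Hochenegger and Krug \cite{HK} took up the question for the $\IP$-objects of Huybrechts and Thomas \cite{HT}. A \emph{$\IP^n[k]$-object} is an $nk$-Calabi--Yau object $P$ with
\[
\End^*(P)=\kk[t]/t^{n+1},\qquad \deg t=k .
\]
Given a graph $Q$, a \emph{$Q$-configuration} consists of one such object $P_i$ for each vertex, such that $\Hom^*(P_i,P_j)$ is one-dimensional for adjacent vertices and zero for distinct non-adjacent ones. We put $A=\End^*(\bigoplus_iP_i)$.

For trees, \cite[Thm.~B, Cor.~4.7]{HK} gives intrinsic formality if $n=1$ and $k\ge4$, or if $n,k\ge2$, $nk$ is even and $\gcd(k,nk/2)>1$. Analogues for negative $k$ are indicated in \cite[Rem.~4.8]{HK}. This leaves out, for instance, the $\IP^n[2]$-objects with $n$ odd, which occur on hyperk\"ahler manifolds of dimension $6,10,\dots$. Our first result gives the exact range.

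\begin{theoremalpha}\label{main:trees}
For $n\ge1$ and $k\in\IZ$, the following are equivalent.
\begin{enumerate}
\item For every tree of $\IP^n[k]$-objects, $A$ is intrinsically formal.
\item For every tree $P_1,\dots,P_m$ of $\IP^n[k]$-objects, there is an exact $\kk$-linear equivalence $\genby{P_1,\dots,P_m}\cong\D(A)^c$.
\item $k\neq1$ and $(n,k)\neq(1,2)$.
\end{enumerate}
If $k=1$, then $A$ is not intrinsically formal for any tree with at least two vertices.
\end{theoremalpha}

For $(n,k)=(1,2)$, it is known that $A$ is intrinsically formal exactly for the ADE trees in good characteristic; see Liu and Wang \cite[Thm.~1.1]{LW}, who completed work of Etg\"u and Lekili \cite{EL} and of Lekili and Ueda. Intrinsic formality is therefore now decided for every tree, every $(n,k)$ and every characteristic. Trees of spherical objects are also treated by a degree argument in \cite{Kim}, and our proof for $(n,k)=(1,1)$ rests on work of Lekili and Perutz \cite{LP1,LP2}. The main novelty of Theorem~\ref{main:trees} lies in the case $n\ge2$.

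If $Q$ has cycles, the degrees $h_{ij}$ of the spaces $\Hom^*(P_j,P_i)$ can no longer be normalised by shifts. We call $(Q,h)$ the \emph{type} of the configuration. The \emph{weight} $\wt\gamma$ of a walk $\gamma$ in $Q$ is the sum of the numbers $h_{ij}-1$ over its steps. A \emph{resonance} is a closed walk $\gamma$ of length $\ell\ge3$, together with an integer $0\le s\le\ell$, such that
\begin{align*}
\wt\gamma+s(k-1)&=nk-2 &&\text{(first kind), or}\\
\wt\gamma+s(k-1)&=nk-3\ \text{ and }\ \ell+s\ge4 &&\text{(second kind).}
\end{align*}

\begin{theoremalpha}\label{main:graphs}
Let $k\ge2$ and $nk\ge3$. The algebra $A$ is intrinsically formal for all configurations of $\IP^n[k]$-objects of type $(Q,h)$ if and only if $(Q,h)$ has no resonance.
\end{theoremalpha}

One motivation in \cite{HK} was the group generated by the associated $\IP$-twists $\PT_i$. It is conjectured in \cite[\S4.2]{HK} that, for an $A_m$-configuration with $k\ge2$, the only relations are that non-adjacent twists commute. As noted there, the case $n=1$ follows from \cite{ST} and \cite{Collins}. For $n\ge2$, two non-orthogonal twists are shown to generate a free group in \cite{HK2}, assuming a spherification functor; see \cite{Torricelli} for a symplectic counterpart. We prove the conjecture, and extend it to all trees and all $k$.

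\begin{theoremalpha}\label{main:twists}
Let $P_1,\dots,P_m$ be a tree of $\IP^n[k]$-objects in $\cT$, with $n\ge2$ and $k\in\IZ$. Then the subgroup of $\Aut(\cT)$ generated by the $\IP$-twists has the presentation
\[
\genby{\PT_1,\dots,\PT_m\mid \PT_i\PT_j=\PT_j\PT_i\text{ for $i,j$ not adjacent}}.
\]
The same holds on any graph if $\End^\bullet(\bigoplus_iP_i)$ is formal and $A$ is standard in the sense of Section~\ref{sec:algebra}.
\end{theoremalpha}

Section~\ref{sec:prelim} sets up the notation. In Section~\ref{sec:formal} we prove the formality statements by filtering the Hochschild complex. Section~\ref{sec:nonformal} constructs the non-formal configurations needed for the converses. Theorem~\ref{main:twists} is proved in Section~\ref{sec:twists}, and Section~\ref{sec:examples} contains examples.

\section{Configurations, dg-algebras and Hochschild cohomology}\label{sec:prelim}

\subsection{Conventions}
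The field $\kk$ is algebraically closed, of any characteristic. Triangulated categories are $\kk$-linear, idempotent complete and dg-enhanced. Graphs are finite and connected, without loops or multiple edges. We assume that there is at least one edge, and write $i\sim j$ for adjacency. For a configuration, we put
\[
d=nk,\qquad B=\End^\bullet\Bigl(\bigoplus_iP_i\Bigr),\qquad \cC=\genby{P_1,\dots,P_m}.
\]
By Keller's theorem, $\cC\cong\D(B)^c$; see \cite[Thm.~1.10]{HK}. We use $A_\infty$-categories and twisted complexes as in \cite[Ch.~1]{Seidel}.

\subsection{The endomorphism algebra}\label{sec:algebra}
The algebra $A$ has a basis formed by the idempotents $e_i$, the powers $t_i,\dots,t_i^n$, and the \emph{arrows} $a_{ij}\in e_iAe_j$ of degree $h_{ij}$, for $i\sim j$. Since the $t_i$ are nilpotent, they annihilate all arrows. Together with the Calabi--Yau property, this gives
\[
h_{ij}+h_{ji}=d,\qquad a_{ij}a_{ji}=\lambda_{ij}t_i^n\quad\text{with }\lambda_{ij}\in\kk^\times .
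\]
We call $A$ \emph{standard} if $a_{ij}a_{jl}=0$ whenever $l\ne i$. Every choice of $h$ and $\lambda$ as above defines a standard algebra.

If $Q$ is a tree, then $A$ is standard. Working outwards from a root, we can achieve any admissible $h$ by shifting the objects, and any $\lambda$ by rescaling the $a_{ij}$ and $t_j$.

The \emph{weight} of a homogeneous element $x$ of degree $|x|$ is $\wt x=|x|-1$. A \emph{word} is a composable sequence of basis elements other than the $e_i$, and its weight is the sum of the weights of its entries. The arrows of a word form a walk in $Q$. Every closed walk decomposes into embedded cycles and backtracks $a_{ij}a_{ji}$, and a backtrack has weight $d-2$.

\subsection{Hochschild cohomology}
We use the normalised Hochschild complex $C$ relative to $\bigoplus_i\kk e_i$. A cochain of arity $q$ assigns an element of $e_iAe_j$ to each word of length $q$ from $i$ to $j$. It has \emph{weight} $\omega$ if it raises weights by $\omega$. Putting $b_2(x,y)=(-1)^{|x|}xy$, the differential of a cochain $f$ of weight $\omega$ is
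\begin{equation}\label{eq:delta}
\begin{split}
\delta f(x_1,\dots,x_q)={}&b_2(f(x_1,\dots,x_{q-1}),x_q)+(-1)^{\omega\wt{x_1}}b_2(x_1,f(x_2,\dots,x_q))\\
&-\sum_r(-1)^{\omega+\wt{x_1}+\dots+\wt{x_{r-1}}}f(\dots,b_2(x_r,x_{r+1}),\dots).
\end{split}
\end{equation}
We call the first two terms \emph{outer} and the others \emph{inner}. The cohomology in arity $q$ and weight $\omega$ is $\HH^{q,\omega+1-q}(A,A)$. Kadeishvili's criterion says that $A$ is intrinsically formal if $\HH^{q,2-q}(A,A)=0$ for all $q\ge3$; see \cite[Prop.~1.7]{HK}.

A cochain $c$ of weight one and arity $q\ge3$ defines an $A_\infty$-structure $b_2+c$ on $A$ if and only if $\delta c=0$ and the Gerstenhaber square $c\circ c$ vanishes. For standard $A$, such a structure always comes from a configuration. Indeed, in the split-closed category of twisted complexes, the coefficient of $t_i^n$ defines a natural map $\Hom^*(P_i,X)\to\Hom^*(X,P_i[d])^\vee$. It is bijective for all $X=P_j$, hence for all $X$.

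\section{Formality of configurations}\label{sec:formal}

\subsection{A filtration of the Hochschild complex}
Let $H=\kk[t]/t^{n+1}$ with $\deg t=k$, and put
\[
\tau_{2p}=p(d+k-2),\qquad \tau_{2p+1}=p(d+k-2)+k-1 .
\]
The periodic bimodule resolution of $H$ has one generator in each homological degree $r$, of internal degree $\tau_r+r$; see \cite[Lem.~2.8]{HK}. Hence $\Ext^r_H(\kk,\kk)$ is one-dimensional, and dual to a bar cycle of weight $\tau_r$. Moreover,
\begin{equation}\label{eq:single}
\HH^{q,\omega+1-q}(H,H)\ \text{ is a subquotient of }\ H^{\tau_q+\omega+1}.
\end{equation}

A \emph{marked walk} $\Gamma$ is a based closed walk $\gamma$ of length $\ell\ge2$, together with integers $r_1,\dots,r_\ell\ge0$ attached to the successive vertices which it visits. Its \emph{size} is $\ell+\sum r_\nu$, and its weight is $\wt\Gamma=\wt\gamma+\sum\tau_{r_\nu}$.

\begin{lemma}\label{lem:filtration}
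Let $A$ come from any configuration. The complex $C$ has a filtration, finite in each arity, whose associated graded complex has the following cohomology in arity $q\ge2$:
\begin{enumerate}
\item[(0)] a copy of $\HH^{q,*}(H,H)$ for each vertex;
\item[(I)] one class of weight $d-1-\wt\Gamma$ for each marked walk $\Gamma$ of size $q$;
\item[(II)] one class of weight $d-2-\wt\Gamma$ for each marked walk $\Gamma$ of size $q+1$.
\end{enumerate}
If all $r_\nu\le1$, the class \textup{(I)} is represented by the cochain which sends the word $a_1t^{r_1}\cdots a_\ell t^{r_\ell}$ to $t^n$ and all other words to zero. Here the $a_\nu$ are the arrows of $\gamma$, and factors $t^0$ are omitted.
\end{lemma}

\begin{proof}
Let $F^LC$ consist of the cochains which vanish on all words with fewer than $L$ arrows. This is a subcomplex. On $F^LC/F^{L+1}C$, the only surviving terms of \eqref{eq:delta} are the inner terms which multiply two powers of $t$, and the outer terms which multiply the value by a power of $t$. So this quotient is a direct sum of complexes indexed by the walks of length $L$.

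For $L=0$ we obtain (0). Let $L\ge1$, and consider a walk from $i$ to $j$. The corresponding words consist of $L+1$ possibly empty blocks of powers of $t$, separated by the arrows of the walk. The summand vanishes unless $i\sim j$ or $i=j$.

If $i\sim j$, the values lie in $\kk a_{ij}$ and the outer terms vanish. The summand is then a tensor product of $L+1$ copies of the dual bar complex of $H$. Its cohomology has a basis indexed by the tuples $(r_0,\dots,r_L)$. Closing the walk with $a_{ji}$ gives a marked walk $\Gamma$ whose size is one more than the arity. The weight of the class is $\wt{a_{ij}}+\wt{a_{ji}}-\wt\Gamma$. This is (II).

If $i=j$, filter the summand by the number of entries after the first arrow. The differential which remains involves only the first block, and computes $\Ext^*_H(\kk,H)$. As $H$ is self-injective, this is $\kk t^n$, in degree $*=0$. Hence the summand is quasi-isomorphic to its subcomplex of cochains with empty first block and values in $\kk t_i^n$. That subcomplex is a tensor product of $L$ dual bar complexes, which gives (I) and the last assertion.
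\end{proof}

\subsection{The degree criterion}

\begin{proposition}\label{prop:formal}
The algebra $A$ is intrinsically formal in each of the following cases:
\begin{enumerate}
\item $k\ge2$, $d\ge3$ and $(Q,h)$ has no resonance;
\item $Q$ is a tree, $k\neq1$ and $(n,k)\ne(1,2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We check that Lemma~\ref{lem:filtration} gives no class of weight one and arity $q\ge3$. If $k\ge2$, then $\tau_q+2\ge d+2k-1>d$. If $k\le0$, then $\tau_q+2\le d+2k-1<d$. In both cases \eqref{eq:single} excludes (0). It remains to show that there is no marked walk with
\begin{equation}\label{eq:bad}
\wt\Gamma=d-2\text{ and size }\ge3,\qquad\text{or}\qquad \wt\Gamma=d-3\text{ and size }\ge4.
\end{equation}

(1) Every non-trivial closed walk has positive weight. Indeed, a closed walk of weight $-u\le0$ has length at least three. Traversing it $d-2$ times and inserting $u+1$ backtracks would give a resonance with $s=0$.

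Now $\tau_r\ge d$ for $r\ge2$. So \eqref{eq:bad} forces all $r_\nu\le1$, and $\wt\Gamma=\wt\gamma+s(k-1)$ with $s=\sum r_\nu\le\ell$. If $\ell=2$, then $s\ge1$ and $\wt\Gamma>d-2$, contrary to \eqref{eq:bad}. If $\ell\ge3$, then $(\gamma,s)$ is a resonance.

(2) A closed walk of length $\ell$ in a tree has weight $\frac\ell2(d-2)$. If $k\ge2$, then $d\ge3$, and this weight exceeds $d-2$ for $\ell\ge3$. So (1) applies. If $k\le0$, then $d-2\le-2$ and $\tau_r\le-r$. A marked walk of size $N$ then has $\wt\Gamma\le d-2-(N-2)$, which excludes \eqref{eq:bad}.
\end{proof}

This proves the implication (3)$\Rightarrow$(1) of Theorem~\ref{main:trees} and the sufficiency in Theorem~\ref{main:graphs}. The implication (1)$\Rightarrow$(2) is Keller's theorem.

\section{Non-formal configurations}\label{sec:nonformal}

Throughout this section, $A$ is standard and $k\ge1$. We are free to choose the scalars $\lambda_{ij}$.

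\subsection{Deformations defined by words}
A \emph{letter} is an arrow or, if $n\ge2$, one of the $t_i$. Put $a_{ij}^*=a_{ji}$ and $t_i^*=t_i^{n-1}$. For a letter $x$, define non-zero scalars $\mu(x)$ and $\mu'(x)$ by
\[
b_2(x,x^*)=\mu(x)t^n,\qquad b_2(x^*,x)=\mu'(x)t^n .
\]
For arrows, $\mu'(a)=\mu(a^*)$, and the $\mu(a)$ can be prescribed arbitrarily. Among the basis elements other than the $e_i$, the following holds. No letter occurs in a product of two of them, only $x$ has a non-zero product with $x^*$, and $t^n$ annihilates them all.

For a closed word $w$ in letters, let $c_w$ be the cochain which sends $w$ to $t^n$ and all other words to zero. By the above, $c_w$ is a cocycle. If $w$ has weight $d-2$ and length at least three, then $b_2+c_w$ is an $A_\infty$-structure, since $t^n$ is not a letter. For $(n,k)=(1,2)$, deformations of this kind appear in \cite{LW}.

In positive characteristic, some care is needed to pass from a non-zero Hochschild class to non-formality.

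\begin{lemma}\label{lem:detect}
Let $b_2+c$ be an $A_\infty$-structure, where $c$ has arity $q\ge3$ and is not a coboundary. It is not formal if one of the following holds.
\begin{enumerate}
\item[(a)] There is a derivation $D$ of $A$ of degree zero such that $[D,c]$ is a non-zero multiple of $c$.
\item[(b)] For $2\le j\le q-2$, the space $\HH^{j,1-j}(A,A)$ is spanned by cocycles with values in $\bigoplus_i\kk t_i^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $f\colon(A,b_2+c)\to(A,b_2)$ is an $A_\infty$-isomorphism. We may assume $f_1=\id$.

(a) Conjugating $D$ by $f$ gives a coderivation $D+D_2+\cdots$ of the bar construction which commutes with $b_2+c$. In arity $q$, this says $[D,c]=\delta D_{q-1}$, a contradiction.

(b) Suppose that the first non-zero higher component $f_j$ has $j\le q-2$. Then $f_j$ is a cocycle. Every coboundary is the first higher component of an automorphism of $(A,b_2)$ homotopic to the identity. If a cocycle $g$ has values in $\bigoplus_i\kk t_i^n$, then $b_2(g,g)=0$, so $\id+g$ is an automorphism of $(A,b_2)$. Composing $f$ with such automorphisms, we successively achieve $f_2=\dots=f_{q-2}=0$. The equation for $f$ in arity $q$ then reads $c=\delta f_{q-1}$, a contradiction.
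\end{proof}

Call a closed word $w=(x_1,\dots,x_N)$ in letters \emph{admissible} if cyclically consecutive letters have product zero, and some edge is traversed more often in one direction than in the other. We read indices cyclically and let $p$ be the minimal period of $w$. Write
\[
w_i=(x_i,x_{i+1},\dots,x_{i-1}),\qquad \widehat w_i=(x_{i+1},\dots,x_{i-1}),\qquad
\eta(w)=\prod_{i=1}^p\frac{\mu'(x_i)}{\mu(x_i)} .
\]
For a suitable arrow $a$, the number $\eta(w)$ depends on $\mu(a)$ through a non-zero power. So we can give $\eta(w)$ any value in $\kk^\times$.

\begin{lemma}\label{lem:first}
If $w$ is admissible of weight $d-2$ and $\eta(w)=(-1)^p$, then $c_w$ is not a coboundary.
\end{lemma}

\begin{proof}
Suppose that $c_w=\delta f$. For degree reasons, $f(\widehat w_i)=y_ix_i^*$ with scalars $y_i$ of period $p$. The inner terms of $\delta f(w_i)$ vanish, so
\[
\delta f(w_i)=\bigl(\mu'(x_{i-1})y_{i-1}+\mu(x_i)y_i\bigr)t^n .
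\]
This vanishes for $i=2,\dots,p$. As $\eta(w)=(-1)^p$, it then vanishes for $i=1$ as well. But $c_w(w_1)\neq0$.
\end{proof}

\subsection{Graphs with a resonance}
The next two propositions complete the proof of Theorem~\ref{main:graphs}. In both, $k\ge2$ and $d\ge3$.

\begin{proposition}\label{prop:positive}
Suppose that $(Q,h)$ has a resonance and that all non-trivial closed walks have positive weight. Then some configuration of type $(Q,h)$ has non-formal $B$.
\end{proposition}

\begin{proof}
If there are resonances of the first kind, choose one with $N=\ell+s$ minimal. Otherwise, choose any resonance and again put $N=\ell+s$. Insert the letter $t$ at $s$ of the $\ell$ vertices visited by $\gamma$; note that $s=0$ if $n=1$. This gives a closed word $w$ of length $N$. The walk $\gamma$ uses no edge in both directions, since otherwise its weight would exceed $d-2$. Hence $w$ is admissible.

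We first check condition (b) of Lemma~\ref{lem:detect} for any $q\le N$. Consider the classes of Lemma~\ref{lem:filtration} of weight zero and arity $2\le j\le N-2$. There are none of type (0), because $\tau_j+1>d$. A class of type (II) would give a resonance of the first kind with $\ell+s=j+1<N$, as in the proof of Proposition~\ref{prop:formal}. This is excluded by our choice. For a class of type (I), we have $\wt\Gamma=d-1$. This forces all $r_\nu\le1$, and all $r_\nu=0$ if $n=1$. So the class is represented by a cocycle $c_v$ of $C$. These cocycles therefore span $\HH^{j,1-j}(A,A)$, and (b) holds.

For a resonance of the first kind, we conclude by Lemmas~\ref{lem:first} and~\ref{lem:detect}.

For the second kind, we use $w$ as a potential, in the spirit of \cite{Ginzburg}. Given scalars $y_i$ of period $p$, define a cochain $c$ of weight one and arity $N-1\ge3$ by $c(\widehat w_i)=y_ix_i^*$, and by zero on all other words. This is well defined because the endpoints of $\widehat w_i$ determine $x_i$. By \eqref{eq:delta}, $\delta c$ is supported on the words $w_i$, and it vanishes if and only if
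\begin{equation}\label{eq:recursion}
\mu'(x_{i-1})y_{i-1}+(-1)^{\wt{x_i}}\mu(x_i)y_i=0\qquad\text{for all }i.
\end{equation}
Choose $\eta(w)=\prod_{i=1}^p(-1)^{|x_i|}$. Then there is a solution with all $y_i\neq0$.

The cocycle $c$ is not a coboundary. To see this, let $x_i$ be an arrow and let $f$ have weight zero. The inner terms of $\delta f(\widehat w_i)$ vanish. An outer term can be a non-zero multiple of an arrow only if a value of $f$ involves an idempotent. This would require a closed word of weight $-1$, and there is none.

Unless $n=2$ and $s>0$, no $x_i^*$ is a letter of $w$. Then $c\circ c=0$, and Lemma~\ref{lem:detect} finishes the proof.

Finally, let $n=2$ and $s>0$. Then $s=1$, because $2(k-1)=d-2$. Insert $t$ at two different vertices of $Q$ on $\gamma$, obtaining words $w'$ and $w''$. They have the same letters up to the position of $t$, and both have minimal period $N$. So one choice of $\mu$ gives cocycles $c'$ and $c''$ for both. No value of either involves a letter of the other word, whence $c'\circ c''=c''\circ c'=0$.

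The squares $c'\circ c'$ and $c''\circ c''$ are cocycles. Each is supported on the words obtained from the cyclic word $\gamma\gamma$ by omitting one arrow $x$, and sends such a word to a multiple of $x^*$. Cocycles of this shape satisfy a two-term recursion like \eqref{eq:recursion}, so they form a space of dimension at most one. As $\kk$ is algebraically closed, some non-trivial linear combination $c$ of $c'$ and $c''$ has $c\circ c=0$. The cochains $c'$ and $c''$ have disjoint supports on the words containing $t$, so the argument above shows that $c$ is not a coboundary. Now apply Lemma~\ref{lem:detect}.
\end{proof}

\begin{proposition}\label{prop:negative}
If some non-trivial closed walk has weight at most zero, then some configuration of type $(Q,h)$ has non-formal $B$.
\end{proposition}

\begin{proof}
There is an embedded cycle $\gamma$, of length $\ell\ge3$ and weight $-u\le0$. Let $a$ be one of its arrows. Orient all edges of $Q$, with those of $\gamma$ oriented along $\gamma$.

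For $\alpha\ge1$ and $\beta\ge0$, consider the walk obtained from $\gamma^\alpha$ by replacing one occurrence of $a$ with $a(a^*a)^{\beta+1}$. Let $w$ arise from it by inserting $s$ letters $t$. Then $w$ has weight $d-2$ if and only if
\begin{equation}\label{eq:lattice}
\alpha u=\beta(d-2)+s(k-1).
\end{equation}
Let $D$ be the derivation with $Da=a$ and $Da^*=-a^*$ which kills the other basis elements. Let $D'$ be the derivation which multiplies $t_i^l$ by $l$, forward arrows by $0$ and backward arrows by $n$. Then
\[
[D,c_w]=-\alpha\,c_w,\qquad [D',c_w]=-(n\beta+s)\,c_w .
\]
By Lemma~\ref{lem:detect}(a), it suffices to find $w$ such that $c_w$ is not a coboundary and
\begin{equation}\label{eq:nonzero}
(\alpha,\,n\beta+s)\neq(0,0)\quad\text{in }\kk^2 .
\end{equation}

\emph{Case $n=1$ or $u=0$.} Take the solution of \eqref{eq:lattice} with $s=0$ and $\alpha,\beta$ coprime. It satisfies \eqref{eq:nonzero}; note that $\alpha=1$ if $u=0$. Choose $\mu=1$ on forward arrows and $\mu=-1$ on backward arrows. Let $q$ be the length of $w$. For a cochain $c$ of arity $q$, let $\phi(c)$ be the sum of the coefficients of $t^n$ in $c(v)$, over all based closed walks $v$ of length $q$ within the cycle. Then $\phi(c_w)=1$.

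On the other hand, $\phi(\delta f)=0$ for every $f$ of weight zero. Indeed, a non-zero inner term of \eqref{eq:delta} comes from a backtrack. It cancels against the term from the walk in which this backtrack points to the other neighbour. The outer terms cancel in the pairs $b_2(x,f(v))+b_2(f(v),x)$, because $f(v)\in\kk x^*$ and $\mu(x)+\mu(x^*)=0$. So $c_w$ is not a coboundary.

\emph{Case $n\ge2$ and $u>0$.} The integer solutions of \eqref{eq:lattice} form a saturated lattice of rank two. They therefore span a plane in $\kk^3$, and one of them satisfies \eqref{eq:nonzero}. There is also a solution with $\beta>0$ and $2\beta<s<2\beta+\alpha\ell$: take $s/\beta$ slightly larger than $2$. Add a large multiple of the second solution to the first, the multiplier being divisible by the characteristic if that is positive. We obtain a solution satisfying \eqref{eq:nonzero} and
\[
\alpha\ge1,\qquad \beta\ge0,\qquad 2(\beta+1)\le s\le2(\beta+1)+\alpha\ell .
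\]
Insert one $t$ at each of the $2(\beta+1)$ turning points of the walk, and the remaining ones at distinct places among the other $\alpha\ell$. Then $w$ is admissible, and Lemma~\ref{lem:first} applies for suitable $\mu$.
\end{proof}

\subsection{The exceptional trees}
Let $Q$ be a tree. We first record a property of the formal model. Normalise $\lambda_{ij}=1$, and let $\tr\colon A\to\kk$ be the sum of the coefficients of the $t_i^n$. Then $\tr(xy)=\tr(yx)$. Taking Koszul signs into account, the dual bimodule $A^\vee$ is $A[d]$ twisted by the automorphism
\[
\nu(x)=(-1)^{(d-1)|x|}x .
\]
So $\D(A)^c$ has the Serre functor $\Psi[d]$, where $\Psi$ is the exact autoequivalence induced by $\nu$. We have $\Psi^2\cong\id$, and $\Psi\cong\id$ in characteristic two.

We will use twisted complexes $X=(\bigoplus_i M_i\otimes P_i,\xi)$ over $b_2+c_w$, with the $M_i$ in degree zero. Since $\xi$ has weight zero, no further signs occur. The condition on $\xi$ is $b_2(\xi,\xi)+c_w(\xi,\dots,\xi)=0$. The differential of a morphism is the sum of all operations obtained by inserting copies of the twisting elements to its left and right.

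\begin{proposition}\label{prop:k1}
Let $k=1$ and $n\ge2$. On every tree, there is a configuration such that $\cC$ is not equivalent to $\D(A)^c$.
\end{proposition}

\begin{proof}
Choose an edge $\{1,2\}$ and put $a=a_{21}$. Arrange that $|a|=1$, $\mu(a)=-1$ and $\mu(a^*)=1$. The word $w=(a^*,t_2,a,t_1)$ has weight $n-2=d-2$. We use the structure $b_2+c_w$.

Let $M=\kk^2$ and, for $z\in\kk$,
\[
J=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad E_z=\begin{pmatrix}0&z\\1&0\end{pmatrix},\qquad\text{so that}\quad E_z+JE_zJ=E_{z+1}.
\]
The twisted complex $C_i=(M\otimes P_i,Jt_i)$ is the unique non-split self-extension of $P_i$, and $\End(C_i)=\Lambda:=\kk[J]$. The $\Lambda$-bimodule $\Hom(C_1,C_2[1])=\End(M)a$ is free of rank one. Up to automorphisms of $C_1$ and $C_2$, each of its generators equals some $E_za$. Let
\[
X_z=(M\otimes P_1\oplus M\otimes P_2,\ Jt_1+Jt_2+E_za)
\]
be the corresponding extension of $C_1$ by $C_2$. We claim that
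\begin{equation}\label{eq:homs}
\Hom(X_z,X_{z'})\neq0\iff z'=z,\qquad \Hom(X_z,X_{z'}[n])\ne0\iff z'=z+1 .
\end{equation}

For $\epsilon=\pm1$, consider the following equations in $g_1,g_2\in\End(M)$:
\begin{equation}\label{eq:matrices}
g_1J=\epsilon Jg_1,\qquad g_2J=\epsilon Jg_2,\qquad E_yg_1=g_2E_{y'} .
\end{equation}
The first two say that $g_i=\left(\begin{smallmatrix}\epsilon p_i&r_i\\0&p_i\end{smallmatrix}\right)$. The third then says $r_1=r_2=0$, $p_2=\epsilon p_1$ and $(y-y')p_1=0$. So there is a non-zero solution if and only if $y=y'$.

The space $\Hom(X_z,X_{z'})$ is the solution space for $\epsilon=1$ and $(y,y')=(z',z)$. The top degree of the morphism complex is $n$, where it is $\End(M)t_1^n\oplus\End(M)t_2^n$. The boundaries in this degree are spanned by the differentials of $ut_i^{n-1}$ and $ua^*$, for $u\in\End(M)$. These are
\[
\bigl((-1)^{n-1}uJ-Ju\bigr)t_i^n\qquad\text{and}\qquad u(E_z+JE_zJ)\,t_1^n-E_{z'}u\,t_2^n .
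\]
By the trace pairing, the dual of $\Hom(X_z,X_{z'}[n])$ is the solution space of \eqref{eq:matrices} for $\epsilon=(-1)^{n-1}$ and $(y,y')=(z+1,z')$. This proves \eqref{eq:homs}.

Suppose that $\cC\cong\D(A)^c$, and transport $\Psi$ to $\cC$. The Calabi--Yau property gives $\Psi P_i\cong P_i$, hence $\Psi C_i\cong C_i$. An equivalence preserves bimodule generators, so $\Psi X_z\cong X_{z''}$ for some $z''$. Serre duality gives
\[
\Hom(X_{z+1},\Psi X_z)\cong\Hom(X_z,X_{z+1}[n])^\vee\ne0,
\]
so $z''=z+1$. By \eqref{eq:homs}, the $X_z$ are pairwise non-isomorphic. This contradicts $\Psi\cong\id$ in characteristic two, and $\Psi^2\cong\id$ in any other characteristic.
\end{proof}

\begin{proposition}\label{prop:star}
Let $(n,k)=(1,2)$. On the star with four leaves, there is a configuration such that $\cC$ is not equivalent to $\D(A)^c$.
\end{proposition}

\begin{proof}
Let $0$ be the centre, and give all arrows degree one. Then $\nu$ is conjugation by $e_0-\sum_{j\ge1}e_j$. Thus $\Hom(X,X[2])\cong\Hom(X,X)^\vee\neq0$ for every non-zero $X\in\D(A)^c$.

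Take $\mu(a_{0j})=1$, $\mu(a_{j0})=-1$ and $w=(a_{01},a_{10},a_{02},a_{20})$. Let $M_0$ have the basis $\epsilon_1,\epsilon_2$, and let $M_j=\kk$ for $j\ge1$. For $\xi=\sum_j(u_ja_{0j}+v_ja_{j0})$ with $u_j\in M_0$ and $v_j\in M_0^\vee$, the condition to be a twisted complex over $b_2+c_w$ is the vanishing of
\[
F=\Bigl(\sum_ju_jv_j+u_1v_1u_2v_2\Bigr)t_0-\sum_jv_ju_j\,t_j .
\]
It holds for
\[
(u_1,\dots,u_4)=(\epsilon_2,\epsilon_1,-\epsilon_2,0),\qquad (v_1,\dots,v_4)=(\epsilon_1^\vee,0,\epsilon_1^\vee,\epsilon_2^\vee).
\]
For the resulting object $X\ne0$, the space $\Hom(X,X[2])$ is the cokernel of the derivative of $F$.

Let $(g,g_1,\dots,g_4)\in\End(M_0)\oplus\kk^4$ annihilate the image of this derivative under the trace pairing. Varying $v_1$, $v_3$, $u_1$ and $u_4$ gives
\[
g\epsilon_2=g_1\epsilon_2=g_3\epsilon_2,\qquad \epsilon_1^\vee g=g_1\epsilon_1^\vee,\qquad \epsilon_2^\vee g=g_4\epsilon_2^\vee .
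\]
Hence $g=g_1\id$ and $g_1=g_3=g_4$. Varying $v_2$ gives $g(\epsilon_1+\epsilon_2)=g_2\epsilon_1$, so $g_1=g_2=0$. Therefore $\Hom(X,X[2])=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:trees}]
By Propositions~\ref{prop:formal}, \ref{prop:k1} and~\ref{prop:star}, only $(n,k)=(1,1)$ remains. Here (2) fails by \cite[Rem.~4.6]{HK}: the derived category of every elliptic curve is generated by an $A_2$-configuration, and non-isomorphic curves have inequivalent derived categories.

To treat an arbitrary tree $Q$, let $\Sigma$ be the plumbing of copies of $T^*S^1$ along $Q$. The core circles are exact. They form a basis of $H_1(\Sigma)$, so $\Sigma$ has a line field for which they are all gradable. With their non-trivial spin structures, they form a $Q$-configuration of $\IP^1[1]$-objects in the split-closed derived Fukaya category over $\kk$.

A neighbourhood of two adjacent circles is a once-punctured torus. By the maximum principle \cite[Lem.~7.5]{Seidel}, their $A_\infty$-algebra can be computed in this torus. Lekili and Perutz \cite[\S1]{LP2} prove that, over any field, the minimal $A_\infty$-structures on the algebra of an $A_2$-configuration are classified by Weierstrass cubics. The formal structure corresponds to the cuspidal cubic, and the punctured torus to the nodal one. (In characteristic other than $2$ and $3$, non-formality is already in \cite{LP1}.) So this pair of objects has a non-formal dg endomorphism algebra. Hence $B$ is not formal either.
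\end{proof}

\section{Actions induced by configurations}\label{sec:twists}

\subsection{Twists of simple modules}
As usual for twists, we assume that $\Hom^*(P_i,X)$ is finite-dimensional for all $X\in\cT$. The twist $\PT_i(X)$ is the total complex of
\[
\Hom^\bullet(P_i,X)\otimes P_i[-k]\xrightarrow{\ t\otimes1-1\otimes t\ }\Hom^\bullet(P_i,X)\otimes P_i\xrightarrow{\ \mathrm{ev}\ }X,
\]
where $t$ is a cocycle representing $t_i$. Up to isomorphism, the functor $\PT_i$ does not depend on this cocycle, and it is compatible with quasi-equivalences. It is an autoequivalence which sends $P_i$ to a shift of itself and fixes every $X$ with $\Hom^*(P_i,X)=0$. Twists along orthogonal objects commute. See \cite{HT}, \cite[\S\S2.2, 4.2]{HK} and \cite{HK2}.

It follows that $\PT_i$ restricts to an autoequivalence of $\cC\cong\D(B)^c$. On $\D(B)$, the same formula defines a functor commuting with direct sums, which is therefore also an autoequivalence.

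From now on, $n\ge2$. By Theorem~\ref{main:trees}, the hypotheses of Theorem~\ref{main:twists} put us in one of two cases:
\begin{enumerate}
\item[(i)] $A$ is standard, and we may take $B=A$;
\item[(ii)] $Q$ is a tree and $k=1$.
\end{enumerate}
In both cases there are objects $S_j\in\D(B)$ with $\Hom^*(P_j,S_j)=\kk$ and $\Hom^*(P_l,S_j)=0$ for $l\neq j$. In case (i), they are the simple modules. In case (ii), pass to a strictly unital minimal model of $B$. All closed words have non-negative weight, so no operation on a word has a component along an idempotent. Hence the simple $A$-modules are $A_\infty$-modules, and we take these.

\begin{lemma}\label{lem:simple}
For each vertex $i$, there are an integer $\kappa$ and a triangle
\[
S_i[\kappa]\to\PT_i(S_i)\to W,
\]
where $W$ is a direct sum containing two shifted copies of $S_j$ for each $j\sim i$, and nothing else.
\end{lemma}

\begin{proof}
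(i) We have $P_i=e_iA$. The object $\PT_i(S_i)[-1]$ is quasi-isomorphic to the cone of left multiplication
\[
t_i\colon P_i[-k]\to\operatorname{rad}P_i .
\]
Mark the basis elements of the source with a prime. The element $(t_i^n)'$ spans a dg-submodule, which is a shift of $S_i$. In the quotient $V$, consider
\[
U_0=\operatorname{span}\{(t_i^{n-1})',\,t_i^n\}\ \subset\ U=U_0+\operatorname{span}\{a_{ij}',\,a_{ij}: j\sim i\}.
\]
These are dg-submodules, because $A$ is standard and $n\ge2$. Both $U_0$ and $V/U$ are acyclic. On $U/U_0$, the differential and the radical of $A$ act by zero. So $V$ has the required form.

(ii) There is a triangle $Z\to K\to S_i$, where $Z=\PT_i(S_i)[-1]$ and $K$ is the cone of $t_i\colon P_i[-1]\to P_i$. The composite $P_i\to K\to S_i$ is non-zero. Thus the cohomology of $Z$ consists of one class $\zeta$ of degree $n$ at the vertex $i$, and of two classes of degree $h_{ij}$ at each $j\sim i$.

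Choose a strictly unital minimal model of $Z$. The action of a word $v$ raises degrees by $\wt v+1$. Moreover, $\wt v$ is at least the weight of the shortest walk between the endpoints of $v$, since backtracks and powers of $t$ have non-negative weight. For neighbours $j$ and $l$ of $i$, we get
\[
\wt v\ge0\ \text{ from $i$ to $i$},\qquad \wt v\ge h_{il}-1\ \text{ from $i$ to $l$},\qquad \wt v\ge h_{il}-h_{ij}\ \text{ from $j$ to $l$}.
\]
In each case, the output would have too large a degree. So all words annihilate $\zeta$, and they act by zero on $Z/\kk\zeta$. This gives the triangle.
\end{proof}

\subsection{An inequality}
For $X\in\cC$, define the finite numbers
\[
m_i(X)=\dim\Hom^*(X,S_i),\qquad \sigma_i(X)=\sum_{j\sim i}m_j(X).
\]
For $l\ne i$ we have $\PT_l(S_i)\cong S_i$, so $m_i$ is invariant under $\PT_l$. The following estimate plays the role that Keating's inequality \cite{Keating} plays for spherical twists.

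\begin{proposition}\label{prop:inequality}
For all $X\in\cC$ and all integers $N\neq0$,
\[
m_i(X)+m_i(\PT_i^NX)\ge2\sigma_i(X).
\]
\end{proposition}

\begin{proof}
Since $\sigma_i$ is invariant under $\PT_i$, we may exchange $X$ and $\PT_i^NX$. So assume $N<0$.

Put $F=\PT_i[-\kappa]$ and $Z_r=F^r(S_i)$. Applying the powers of $F$ to the morphism $S_i\to F(S_i)$ of Lemma~\ref{lem:simple} gives a sequence $Z_0\to Z_1\to Z_2\to\cdots$. Let $W_r$ be the cone of $Z_0\to Z_r$. Then $W_1=W[-\kappa]$ satisfies $\Hom^*(P_i,W_1)=0$. By the octahedral axiom, $\Hom^*(P_i,W_r)=0$ for all $r$. Hence $F(W_r)$, which is the cone of $Z_1\to Z_{r+1}$, is a shift of $W_r$.

Write $v_r=\dim\Hom^*(X,Z_r)$ and $w_r=\dim\Hom^*(X,W_r)$. Let $\rho(a,b)$ be the rank of $\Hom^*(X,Z_a)\to\Hom^*(X,Z_b)$. The long exact sequences give
\[
w_r=v_0+v_r-2\rho(0,r)=v_1+v_{r+1}-2\rho(1,r+1).
\]
Therefore, for $r\ge1$,
\[
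2w_r-w_{r-1}-w_{r+1}=2\bigl(\rho(0,r+1)+\rho(1,r)-\rho(0,r)-\rho(1,r+1)\bigr)\ge0,
\]
by the Frobenius rank inequality. A concave sequence of non-negative numbers is non-decreasing. For $r=-N$, we conclude that
\[
m_i(X)+m_i(\PT_i^NX)=v_0+v_r\ge w_r\ge w_1=2\sigma_i(X).\qedhere
\]
\end{proof}

\subsection{Ping-pong}
We finish with the ping-pong argument for right-angled Artin groups; compare \cite{Koberda}. Ping-pong on complexes over zigzag algebras was used for free groups by Licata \cite{Licata}.

\begin{proof}[Proof of Theorem~\ref{main:twists}]
Put $\cX_i=\{X\in\cC: m_i(X)>\sigma_i(X)\}$ and $G=\bigoplus_jP_j$. All $m_j(G)$ equal $1$, and every vertex has a neighbour. So $G$ lies in no $\cX_i$. For $N\ne0$, the following hold.
\begin{enumerate}
\item $\PT_i^N(G)\in\cX_i$. Indeed, applying Proposition~\ref{prop:inequality} to $\bigoplus_{j\neq i}P_j$ gives $m_i(\PT_i^NG)\ge1+2\sigma_i(G)$, while $\sigma_i(\PT_i^NG)=\sigma_i(G)$.
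\item If $j\sim i$, then $\PT_i^N(\cX_j)\subset\cX_i$. Indeed, for $X\in\cX_j$ we have
\[
m_i(X)\le\sigma_j(X)<m_j(X)\le\sigma_i(X).
\]
Proposition~\ref{prop:inequality} then gives $m_i(\PT_i^NX)>\sigma_i(X)=\sigma_i(\PT_i^NX)$.
\item If $j\neq i$ and $j\not\sim i$, then $\PT_j^N(\cX_i)\subset\cX_i$, because $\PT_j$ preserves both $m_i$ and $\sigma_i$.
\end{enumerate}

The right-angled Artin group of the theorem acts on $\cT$, since orthogonal twists commute. Write a non-trivial element as $g=\PT_{i_1}^{N_1}\cdots\PT_{i_r}^{N_r}$ with $r$ minimal. We show by induction on $r$ that $g(G)\in\cX_{i_1}$, for every such minimal expression.

The case $r=1$ is (1). If $i_2\sim i_1$, use the induction hypothesis and (2). Otherwise, $i_2\ne i_1$ and the first two factors commute. Then $g=\PT_{i_2}^{N_2}g'$, where $g'$ has a minimal expression with $r-1$ factors beginning with $\PT_{i_1}^{N_1}$. Now use the induction hypothesis and (3).

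Thus $g(G)\not\cong G$, and the action is faithful.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
Let $Q$ be any graph, let $k\ge2$, and suppose that all $h_{ij}$ lie in $\{\lfloor d/2\rfloor,\lceil d/2\rceil\}$. If $d=4$ or $d\ge6$, every closed walk of length at least three has weight at least $3(\lfloor d/2\rfloor-1)>d-2$. So there is no resonance. Moreover $A$ is standard, since a product $a_{ij}a_{jl}\neq0$ with $l\ne i$ requires a triangle of weight $d-3$.

In particular, for all $n,k\ge2$, such a configuration has intrinsically formal $A$, and its twists generate the right-angled Artin group. For $\IP$-objects, this removes the divisibility hypothesis from \cite[Prop.~4.3]{HK}.
\end{example}

\begin{example}
The value $d=5$ is a true exception. A triangle of $5$-spherical objects with $h_{12}=h_{23}=h_{31}=2$ has a resonance of the first kind. By Theorem~\ref{main:graphs}, it need not be formal. This case has to be excluded from \cite[Prop.~4.4]{HK}, which is stated for arbitrary graphs. The results of \cite{HK} on trees are not affected.
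\end{example}

\begin{example}
A tree $Q$ of $(-2)$-curves on a smooth projective complex surface $X$ gives a $Q$-configuration of $\IP^n[2]$-objects on the Hilbert scheme $X^{[n]}$; see \cite[\S6.2]{HK}. For every $n\ge2$, odd or even, the category which they generate depends only on $Q$ and $n$. Their twists embed the right-angled Artin group of Theorem~\ref{main:twists} into $\Aut(\D^b(X^{[n]}))$.
\end{example}

\end{document}
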